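\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Uniform Central Limit Theorems for Super-OU Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical super-OU process whose branching mechanism has a finite second moment. Ren, Song and Zhang proved central limit theorems for $\la f,X_t\ra$ with a fixed test function $f$. We give a necessary and sufficient condition for these theorems to hold uniformly over a class of test functions with an envelope in $L^q$, $q>1$. The condition is the same for small, critical and large branching rates. Every Donsker class of the invariant measure satisfies it when $q>2$, and this can fail when $q=2$. The unit ball of $C^s(\R^d)$ satisfies it if and only if $s>d/2-1$. The proof rests on an iterated Poisson sampling of the superprocess.
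\end{abstract}

\section{Introduction}
\subsection{Model}

Fix $d\ge1$ and $\sigma,b>0$. Let $\{T_t\}$ be the semigroup of the Ornstein-Uhlenbeck (OU) process on $\R^d$, whose generator and invariant density are
$$
L=\frac12\sigma^2\Delta-bx\cdot\nabla,\qquad
\varphi(x)=\Big(\frac b{\pi\sigma^2}\Big)^{d/2}e^{-b|x|^2/\sigma^2}.
$$
We also write $\varphi$ for the measure $\varphi(x)dx$. For a measure $\nu$, put $\la f,\nu\ra=\int f\,d\nu$ and $\|\nu\|=\la1,\nu\ra$, and define $\nu T_t$ by $\la f,\nu T_t\ra=\la T_tf,\nu\ra$. The branching mechanism is
$$
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,n(dy),\qquad \alpha>0,\ \beta\ge0 .
$$
Our assumptions on it are those of \cite{RSZ}:
\begin{equation}\label{ass}
A:=2\beta+\int y^2\,n(dy)<\infty,\qquad \psi(\infty)=\infty .
\end{equation}
Let $\lambda^*$ be the positive root of $\psi$. The super-OU process $X$, with law $\P_\nu$ when started from a finite measure $\nu$, is the c\`adl\`ag measure-valued Markov process with
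\begin{equation}\label{V}
\E_\nu e^{-\la g,X_t\ra}=e^{-\la V_tg,\nu\ra},\qquad V_tg=T_tg-\int_0^tT_{t-s}\psi(V_sg)\,ds
\end{equation}
for bounded Borel $g\ge0$. The letter $\mu$ is reserved for nonzero finite measures with compact support. Under $\P_\mu$ the martingale $W_t=e^{-\alpha t}\|X_t\|$ converges a.s.\ and in $L^2$ to a limit $W_\infty$. The event $\cE=\{\|X_t\|\to0\}$ has probability less than one and coincides a.s.\ with $\{W_\infty=0\}$; see \cite{RSZ}.

Central limit theorems for supercritical multitype branching processes go back to Kesten and Stigum \cite{KS} and Athreya \cite{Ath}. For super-OU processes they were obtained by Mi\l o\'s \cite{Mi}, and then, under \eqref{ass} and with non-degenerate limits, by Ren, Song and Zhang \cite{RSZ} for continuous $f$ of polynomial growth. In \cite{RSZ2} the same authors allowed general spatial motions and $f\in L^2\cap L^4$, and identified the finite-dimensional distributions of the limiting Gaussian field. Later work covers convergence as a process in time \cite{RSZ3}, stable branching \cite{RSSZ,RSSZ2}, non-local branching \cite{DH,Y} and occupation times \cite{Y2}.

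Those theorems concern finitely many test functions at a time. They do not give the limit law of a distance between $X_t/\|X_t\|$ and $\varphi$, such as the Kolmogorov, Wasserstein or total variation distance, because each of these is a supremum over an infinite class. Our aim is to decide for which classes the central limit theorem holds uniformly. For the occupation measure of one ergodic diffusion the analogous question was answered in dimension one by van der Vaart and van Zanten \cite{VZ}, and studied in higher dimensions in \cite{RS,Deo}. The smoothness threshold $d/2-1$ found below also occurs in that setting \cite{Deo}.

We reduce the problem to one about i.i.d.\ sums. As in \cite{RSZ2}, we view $X_{t+h}$, given $X_t$, as a Poisson sum of clusters. The difficulty is that $X_t$ may be singular with respect to $\varphi$, and a supremum over a class of rough functions need not be stable when $X_t$ is replaced by a multiple of $\varphi$. To handle this, we realize the roots of the clusters as a branching particle system, a variant of the backbone of \cite{BKS}. The particles which have not branched during a short time form a Poisson process with a smooth intensity. The others carry little mass, and we use them as the initial state of a new superprocess. After a bounded number of repetitions, what is left is negligible.

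\subsection{Eigenfunctions and classes of test functions}

Write $\|\cdot\|_q$ for the norm of $L^q(\varphi)$. Let $\{\phi_p:p\in\Z_+^d\}$ be the orthonormal basis of $L^2(\varphi)$ formed by the rescaled Hermite polynomials, so that $\phi_0=1$ and $T_t\phi_p=e^{-|p|bt}\phi_p$, where $|p|=\sum_jp_j$. For $f\in L^q(\varphi)$ with $1<q<\infty$, set
$$
a_p(f)=\la f\phi_p,\varphi\ra,\qquad f_{(c)}=\sum_{2|p|b=\alpha}a_p(f)\phi_p,\qquad
\|f\|_{-1}^2=\sum_p\frac{a_p(f)^2}{1+|p|}.
$$
We say that $f$ has \emph{finite energy} if $\|f\|_{-1}<\infty$. For $f\in L^2(\varphi)$, duality gives
\begin{equation}\label{dual}
\|f\|_{-1}=\sup\Big\{|\la fv,\varphi\ra|:\ v\in C_c^\infty,\ \|v\|_2^2+\frac{\sigma^2}{2b}\|\nabla v\|_2^2\le1\Big\}.
\end{equation}

For a class $\cF$ of Borel functions and a signed measure $\zeta$, put $\|\zeta\|_\cF=\sup_{f\in\cF}|\la f,\zeta\ra|$. We call $\cF$ \emph{$q$-admissible}, $1<q<\infty$, if
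\begin{itemize}
\item there is an envelope $F\in L^q(\varphi)$, that is, $|f|\le F$ for all $f\in\cF$;
\item there is a countable $\cF_0\subset\cF$ with $\|\zeta\|_\cF=\|\zeta\|_{\cF_0}$ whenever $\la F,|\zeta|\ra<\infty$.
\end{itemize}
The second requirement is a separability condition. It holds for all the concrete classes below.

Convergence in law and asymptotic tightness in $\ell^\infty(\cF)$ are understood as in \cite{VW}. The class $\cF$ is \emph{$\varphi$-Donsker} if the empirical process $N^{-1/2}\sum_{i\le N}(\delta_{\xi_i}-\varphi)$ of an i.i.d.\ sample from $\varphi$ converges in $\ell^\infty(\cF)$ to a tight limit.

\subsection{Main results for super-OU processes}

When $2|p|b<\alpha$, the martingale $e^{-(\alpha-|p|b)t}\la\phi_p,X_t\ra$ converges in $L^2(\P_\mu)$ to a limit $H^p_\infty$; see \cite{RSZ}. We treat all branching rates together by setting
\begin{equation}\label{Y}
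Y_t(f)=\|X_t\|^{-1/2}\Big(\la f-f_{(c)},X_t\ra+t^{-1/2}\la f_{(c)},X_t\ra-\sum_{2|p|b<\alpha}a_p(f)e^{(\alpha-|p|b)t}H_\infty^p\Big).
\end{equation}
Let $G$ be the centered Gaussian process, indexed by the functions of finite energy, with
$$
\E\, G(f)G(g)=A\sum_{2|p|b\ne\alpha}\frac{a_p(f)a_p(g)}{\big|\alpha-2|p|b\big|}+A\sum_{2|p|b=\alpha}a_p(f)a_p(g).
$$
Let $W^*$ be independent of $G$, with the law of $W_\infty$ under $\P_\mu(\cdot\mid\cE^c)$. We call $\cF$ \emph{$X$-Donsker} if its members have finite energy, $G$ has a tight version in $\ell^\infty(\cF)$, and for every $\mu$, under $\P_\mu(\cdot\mid\cE^c)$,
$$
(W_t,Y_t)\stackrel{d}{\to}(W^*,G)\quad\mbox{in }\R\times\ell^\infty(\cF),\qquad t\to\infty .
$$

\subsubsection{A necessary and sufficient condition}

For $h>0$, let $X^1,X^2,\dots$ be independent copies of $X_h$ under $\P_\varphi$, and put
$$
S_N=N^{-1/2}\sum_{i=1}^N\big(X^i-e^{\alpha h}\varphi\big).
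$$

\begin{thrm}\label{T1}
Let $\cF$ be $q$-admissible, and let $h>0$ satisfy $(q-1)e^{2bh}>1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\cF$ is $X$-Donsker.
\item[(b)] For some $\mu$, $Y_t$ is asymptotically tight in $\ell^\infty(\cF)$ under $\P_\mu(\cdot\mid\cE^c)$.
\item[(c)] $S_N$ converges in law in $\ell^\infty(\cF)$ to a tight limit.
\end{itemize}
\end{thrm}

\begin{remark}
If $q\ge2$, every $h>0$ is allowed. For $\cF=\{f\}$, condition (c) means that $f$ has finite energy (Lemma \ref{mom}). This case contains the four central limit theorems of \cite{RSZ}, whose statistic is $Y_t(f)$ if $f_{(c)}=0$, and $Y_t(f_{(c)})+t^{-1/2}Y_t(f-f_{(c)})$ otherwise.
\end{remark}

Condition (c) can be checked by the theory of empirical processes. For example, let $N_{[\,]}(\eta)$ be the least number of brackets $\{f:l\le f\le u\}$ covering $\cF$, where $l,u$ have finite energy and $\|u-l\|_{-1}\le\eta$.

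\begin{cor}\label{C1}
A $q$-admissible class with $\int_0^1\sqrt{\log N_{[\,]}(\eta)}\,d\eta<\infty$ is $X$-Donsker.
\end{cor}

\subsubsection{Donsker classes of the invariant measure}

\begin{thrm}\label{T2}
\begin{itemize}
\item[(i)] If $q>2$, every $q$-admissible $\varphi$-Donsker class is $X$-Donsker.
\item[(ii)] This is false for $q=2$. If $d\ge9$, there are a branching mechanism satisfying \eqref{ass} and a countable $\varphi$-Donsker class with envelope in $L^2(\varphi)$ which is not $X$-Donsker.
\end{itemize}
\end{thrm}

Part (i) needs no entropy condition, and covers all envelopes of polynomial growth. We have not optimized the dimension in (ii).

\subsubsection{Smooth test functions and distances to equilibrium}

For $s>0$, let $\mathcal B^s$ be the unit ball of the space $C^s_b(\R^d)$ of bounded H\"older functions. Let $\mathcal B^0$ be the class of all Borel functions with $|f|\le1$, and let $\mathcal L$ be the class of $1$-Lipschitz functions with $f(0)=0$.

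\begin{thrm}\label{T3}
For $s\ge0$, the class $\mathcal B^s$ is $X$-Donsker if and only if $s>d/2-1$. The class $\mathcal L$ is $X$-Donsker if and only if $d\le3$.
\end{thrm}

Since $\mathcal B^s$ is $\varphi$-Donsker only when $s>d/2$ (see \cite{Du}), an $X$-Donsker class need not be $\varphi$-Donsker.

\begin{cor}\label{C2}
Suppose $\alpha<2b$, and let $\cF$ be $q$-admissible and $X$-Donsker. Under $\P_\mu(\cdot\mid\cE^c)$,
$$
\|X_t\|^{1/2}\,\Big\|\frac{X_t}{\|X_t\|}-\varphi\Big\|_\cF\stackrel{d}{\to}\sup_{f\in\cF}\big|G(f-\la f,\varphi\ra)\big| .
$$
This applies to the Kolmogorov distance for every $d$, to the $1$-Wasserstein distance for $d\le3$, and to the total variation distance for $d=1$.
\end{cor}

\section{Preliminary}

The constants implicit in $\lesssim$ and $\asymp$ may depend on the model and on fixed data such as $\mu$, $F$, $q$ and $h$. They never depend on $N$, $t$ or $p$. The $\ep_i$ are independent symmetric signs, independent of everything else.

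We use two standard facts. For a semimetric $\varrho$ on $\cF$, write $\cF_\eta=\{f-g:f,g\in\cF,\ \varrho(f,g)<\eta\}$.
\begin{itemize}
\item[(E1)] Processes in $\ell^\infty(\cF)$ are asymptotically tight if and only if their marginals are, and they are asymptotically uniformly equicontinuous in probability for some totally bounded semimetric. Together with convergence of the marginals, this is equivalent to convergence to a tight limit \cite[Theorems 1.5.4, 1.5.7]{VW}.
\item[(E2)] The empirical process of an i.i.d.\ sample, indexed by a countable class with integrable envelope, converges to a tight limit if and only if the functions are square integrable, the class is totally bounded for the standard deviation semimetric, and $\lim_{\eta\to0}\limsup_N\E\|\cdot\|_{\cF_\eta}=0$. In that case $\sup_N\E\|\cdot\|_\cF<\infty$ \cite[Lemma 2.3.11, Corollary 2.3.12]{VW}.
\end{itemize}

\subsection{Clusters and Poisson samples}

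Since $X_s$ is infinitely divisible, there are kernels $\ell_s(x,dy)$ and $Q_s(x,dw)$, the latter carried by the nonzero finite measures, such that
$$
V_sg(x)=\la g,\ell_s(x,\cdot)\ra+\int(1-e^{-\la g,w\ra})\,Q_s(x,dw);
$$
see \cite[Section 2.1]{Li}. Thus under $\P_\nu$, $X_s$ is a deterministic measure plus $\sum_iw_i$, where the \emph{clusters} $w_i$ form a Poisson process with intensity $\nu Q_s=\int\nu(dx)Q_s(x,\cdot)$.

For a constant $\lambda>0$, the function $u_s(\lambda)=V_s\lambda$ solves $\partial_su_s=-\psi(u_s)$, and $u_s'(\lambda)=\exp\{-\int_0^s\psi'(u_v(\lambda))dv\}$. By \eqref{V}, the derivative of $V_s(\lambda+\eta g)$ at $\eta=0$ is $u_s'(\lambda)T_sg$. Differentiating the representation above, and letting $\lambda\to\infty$ to identify $\ell_s$, we obtain
\begin{equation}\label{palm}
\int\la g,w\ra e^{-\lambda\|w\|}Q_s(x,dw)=\big(u_s'(\lambda)-u_s'(\infty)\big)T_sg(x),\qquad g\ge0 .
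\end{equation}

The measure $Q_s(x,\cdot)$ may be infinite. The next lemma replaces it by a finite one.

\begin{lemma}\label{thin}
For $s>0$ and $N\ge1$, there are a number $\theta\ge\lambda^*$, a probability kernel $R$ (which may charge the zero measure) and a kernel $Q'$ such that $Q_s=\theta R+Q'$ on nonzero measures, and
$$
\psi'(\theta)\le\psi'(\lambda^*)+s^{-1}\log N,\qquad \int\la g,w\ra Q'(x,dw)\le N^{-1}T_sg(x)\quad(g\ge0).
$$
\end{lemma}
\begin{proof}
Let $\lambda$ be the smallest number in $[\lambda^*,\infty)$ with $u_s'(\lambda)-u_s'(\infty)\le1/N$. Put $\theta=u_s(\lambda)\ge\lambda^*$ and $Q'=e^{-\lambda\|w\|}Q_s$. The total mass of $Q_s-Q'$ is at most $\theta$, which defines $R$. The second bound follows from \eqref{palm}. If $\lambda=\lambda^*$, then $\theta=\lambda^*$. Otherwise $u_s'(\lambda)\ge1/N$. As $v\mapsto\psi'(u_v(\lambda))$ is nonincreasing, this gives $s\psi'(\theta)\le\log N$.
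\end{proof}

The particle system in the following proof is the backbone of \cite{BKS} when $\theta=\lambda^*$. For larger $\theta$ its genealogy appears in \cite{DW}.

\begin{lemma}\label{sample}
Let $\theta\ge\lambda^*$ and $u>0$. Under $\P_\nu$, let $Z$ be, given $X_u$, a Poisson process with intensity $\theta X_u$. Then $Z$ has the law of a sum $Z^0+Z^1$ of independent point processes, where $Z^0$ is Poisson with intensity $\theta e^{-u\psi'(\theta)}\nu T_u$.
\end{lemma}
\begin{proof}
We have $\psi(\theta)\ge0$ and $\psi'(\theta)>0$, and $\psi''$ is completely monotone. Hence $z+\psi(\theta(1-z))/(\theta\psi'(\theta))$ is a probability generating function with finite mean. Let $Z_t$ be the branching OU process with this offspring law and branching rate $\psi'(\theta)$. For $0\le g\le1$ and one initial particle at $x$, the function $v_t(x)=1-\E\prod_{z\in Z_t}(1-g(z))$ satisfies
$$
v_t=T_tg-\theta^{-1}\int_0^tT_{t-s}\psi(\theta v_s)\,ds .
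$$
Therefore $\theta v_t=V_t(\theta g)$. If $Z_0$ is Poisson with intensity $\theta\nu$, it follows that $Z_u$ and $Z$ have the same generating functional. Let $Z^0$ consist of the initial particles with no branching event up to time $u$, and let $Z^1$ consist of the descendants of the others. The marking theorem completes the proof.
\end{proof}

\subsection{Moments}

We have $\E_\nu X_t=e^{\alpha t}\nu T_t$ and
\begin{equation}\label{cov}
\Cov_\nu(\la f,X_t\ra,\la g,X_t\ra)=A\int_0^te^{\alpha(t+s)}\la T_sf\cdot T_sg,\ \nu T_{t-s}\ra\,ds;
\end{equation}
see \cite[Section 2.2]{RSZ}. By truncation, these formulas hold whenever they are finite for $|f|$ and $|g|$. In particular,
\begin{equation}\label{short}
\Var_\nu\la g,X_u\ra\lesssim u\,\la g^2,\nu T_u\ra\qquad\mbox{for bounded }u .
\end{equation}
The Gaussian form of the transition density shows that $\mu T_t\lesssim\varphi$ for $t\ge1$. Formula \eqref{cov} also gives
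\begin{equation}\label{low}
\E_\mu\la\phi_p,X_t\ra^2\lesssim(1+t)e^{2(\alpha-|p|b)t},\qquad 2|p|b\le\alpha .
\end{equation}

\begin{lemma}\label{mom}
Let $f\in L^q(\varphi)$, $q>1$. With constants independent of $f$:
\begin{itemize}
\item[(i)] $\Var_\varphi\la f,X_h\ra\asymp\|f\|_{-1}^2$, where both sides may be infinite;
\item[(ii)] if $a_p(f)=0$ for $2|p|b\le\alpha$, then $\E_\mu\la f,X_t\ra^2\lesssim e^{\alpha t}\|f\|_{-1}^2$ for $t\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
Under $\P_\varphi$ the variables $\la\phi_p,X_h\ra$ are uncorrelated, with variances $v_p\asymp(1+|p|)^{-1}$. By H\"older's inequality \eqref{cov} applies to $f$ and $\phi_p$, and gives the covariance $a_p(f)v_p$. Bessel's inequality yields the lower bound in (i).

For the upper bounds, first let $f\in L^2(\varphi)$. Then (i) is immediate from \eqref{cov}. In (ii), the quantity $\la(T_sf)^2,\mu T_{t-s}\ra$ is $\lesssim\|T_sf\|_2^2$ for $s\le1$. For $s\ge1$ it is $\lesssim\|T_{s-1}f\|_2^2$, by Jensen's inequality. Hence
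$$
e^{-\alpha t}\E_\mu\la f,X_t\ra^2\lesssim e^{\alpha t}\|T_{t-1}f\|_2^2+\int_0^\infty e^{\alpha s}\|T_sf\|_2^2\,ds\lesssim\|f\|_{-1}^2 .
$$
If $f\in L^q(\varphi)$ has finite energy, then $T_\eta f\in L^2(\varphi)$, since functions in $L^q(\varphi)$ are determined by their Hermite coefficients. Also $T_\eta f\to f$ in $L^1(\varphi)$ as $\eta\to0$. Fatou's lemma extends both bounds to $f$.
\end{proof}

\subsection{Estimates on the semigroup $T_t$}

By Nelson's theorem \cite{Ne}, $T_s$ is a contraction from $L^q(\varphi)$ to $L^r(\varphi)$ when $r=1+(q-1)e^{2bs}$.

The density of $\delta_xT_s$ with respect to $\varphi$ has $L^2(\varphi)$ norm $(\sum_pe^{-2|p|bs}\phi_p(x)^2)^{1/2}$, which is $\varphi$-integrable in $x$. Let $\zeta$ be a random signed measure with $\E|\zeta|$ bounded by a multiple of $\varphi$. Then $\zeta T_s$ a.s.\ has the density $\sum_pe^{-|p|bs}\la\phi_p,\zeta\ra\phi_p\in L^2(\varphi)$, and
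\begin{equation}\label{HS}
\E\Big\|\frac{d(\zeta T_s)}{d\varphi}\Big\|_2^2\le(1-e^{-bs})^{-d}\,\sup_p\E\la\phi_p,\zeta\ra^2 .
\end{equation}

Consider a random finite measure $\nu$ depending on a parameter $N\ge1$. We call it \emph{balanced} if there is a random polynomial $P$ of degree at most $\alpha/(2b)$ such that, with deterministic constants,
\begin{gather*}
\E\nu\lesssim N\varphi,\qquad \sup_p\E\big(\la\phi_p,\nu\ra-a_p(P)\big)^2\lesssim N,\\
0\le a_0(P)\lesssim N,\qquad |a_p(P)|\le N^{1-b/(2\alpha)}\quad(p\ne0).
\end{gather*}

\begin{lemma}\label{excess}
Let $\nu$ be balanced, $m=a_0(P)$, $r>2$ and $c>0$. For $0<s\le1$ there is a random measure $\hat\nu\ge0$ such that
$$
(m-cN)\varphi-\hat\nu\le\nu T_s\le(m+cN)\varphi+\hat\nu,\qquad
\E\la H,\hat\nu\ra\lesssim\|H\|_r\,N^{1/r}s^{-d}\quad(H\ge0),
$$
with a constant independent of $s$ and $H$.
\end{lemma}
\begin{proof}
The density of $\nu T_s$ is $m+U_1+U_2$, where $U_1=T_sP-m$ and, by \eqref{HS}, $\E\|U_2\|_2^2\lesssim Ns^{-d}$. Put $\hat U_i=|U_i|\mathbf 1_{\{|U_i|>cN/2\}}$ and $\hat\nu=(\hat U_1+\hat U_2)\varphi$. The two-sided bound is then clear. If $r'<2$ is conjugate to $r$, then
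$$
\E\|\hat U_2\|_{r'}\lesssim\big(N^{r'-2}\,\E\|U_2\|_2^2\big)^{1/r'}\lesssim N^{1/r}s^{-d}.
$$
For an integer $j\ge2\alpha/b$ we have $\|\hat U_1\|_2\lesssim N^{1-j}\|U_1\|_{2j}^j\lesssim N^{1-jb/(2\alpha)}\le1$. Now apply H\"older's inequality.
\end{proof}

We also need local Fourier expansions. Choose $\chi\in C_c^\infty((-1,1)^d)$ whose translates $\chi_z$, $z\in\Z^d$, satisfy $\sum_z\chi_z^2=1$. Expanding $\chi_zf$ on the cube $C_z=z+[-1,1]^d$ gives
\begin{equation}\label{four}
f=\sum_{z,k\in\Z^d}c_{z,k}(f)g_{z,k},\qquad g_{z,k}(x)=\chi_z(x)e^{i\pi k\cdot x},\quad c_{z,k}(f)=2^{-d}\int f\,\overline{g_{z,k}}\,dx .
\end{equation}

\begin{lemma}\label{nuc}
Let $q>r>1$ and $F\in L^q(\varphi)$. For $0<s\le1$ there are real functions $e_l$ with $\sum_l\|e_l\|_r^{1/2}\lesssim s^{-(d+1)/2}$ and the following property. If $|f|\le F$, then $T_sf=\sum_lc_l(f)e_l$, pointwise and in $L^r(\varphi)$, with $c_l(f)\in[-1,1]$.
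\end{lemma}
\begin{proof}
Differentiating the Gaussian kernel gives $|\nabla^jT_sf|\lesssim s^{-j/2}(T_s|f|^q)^{1/q}$, so $\|\nabla^jT_sf\|_q\lesssim s^{-j/2}$. Integrating by parts $2d+2$ times,
$$
|c_{z,k}(T_sf)|\le\Gamma_{z,k}:=Cs^{-d-1}(1+|k|)^{-2d-2}\big(\inf_{C_z}\varphi\big)^{-1/q}.
$$
Take for the $e_l$ the real and imaginary parts of $\Gamma_{z,k}g_{z,k}$. Since $\|g_{z,k}\|_r\lesssim(\sup_{C_z}\varphi)^{1/r}$ and $r<q$, their norms are $\lesssim s^{-d-1}(1+|k|)^{-2d-2}e^{-c|z|^2}$ for some $c>0$.
\end{proof}

\section{Proofs of the main theorems}

The processes $Y_t$ and $S_N$ have the form $f\mapsto\la f,\zeta\ra$ with $\la F,|\zeta|\ra<\infty$. On the closure of the space of such maps, restriction from $\cF$ to $\cF_0$ is an isometry. Moreover, any finitely many members of $\cF$ can be added to $\cF_0$. We may therefore assume that $\cF$ is countable.

Let $\widehat Y_t$ be given by \eqref{Y} with $e^{-\alpha t/2}$ in place of $\|X_t\|^{-1/2}$, so that $\widehat Y_t=W_t^{1/2}Y_t$ on $\cE^c$.

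\subsection{Finite-dimensional distributions}

For $f\in L^4(\varphi)$, and when extinction can occur in finite time, the next result is contained in \cite{RSZ2}. We give a short martingale proof in the generality we need; the method goes back to \cite{AK}.

\begin{prop}\label{fdd}
If $f\in L^q(\varphi)$, $q>1$, has finite energy, then $\sup_{t\ge2}\E_\mu\widehat Y_t(f)^2<\infty$, and $(W_t,Y_t(f))\stackrel d\to(W^*,G(f))$ under $\P_\mu(\cdot\mid\cE^c)$.
\end{prop}
\begin{proof}
By Lemma \ref{mom}(ii), the tail of the Hermite series of $f$ contributes arbitrarily little to $\widehat Y_t(f)$ in $L^2$, uniformly in $t\ge2$. So let $f=\sum a_p\phi_p$ be a polynomial.

The processes
$$
M^p_t=\la\phi_p,X_t\ra-\la\phi_p,\mu\ra-(\alpha-|p|b)\int_0^t\la\phi_p,X_s\ra ds
$$
are square integrable martingales with predictable brackets $A\int_0^t\la\phi_p\phi_{p'},X_s\ra ds$. The jumps of $X$ have the form $y\delta_x$, with compensator $ds\,X_s(dx)\,n(dy)$; see \cite[Chapter 7]{Li}. Put $\gamma_p=\alpha/2-|p|b$. Then, with a deterministic $o(1)$,
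$$
\widehat Y_t(f)=o(1)+\sum_pa_p\int_0^\infty k_p(t,s)e^{-\alpha s/2}dM^p_s,\qquad
k_p(t,s)=\begin{cases}e^{\gamma_p(t-s)}\mathbf 1_{s\le t},&\gamma_p<0,\\ t^{-1/2}\mathbf 1_{s\le t},&\gamma_p=0,\\ -e^{\gamma_p(t-s)}\mathbf 1_{s>t},&\gamma_p>0.\end{cases}
$$
We have $A\int_0^\infty k_p^2\,ds\to\E G(\phi_p)^2$ and $\int_0^{\sqrt t}k_p^2\,ds\to0$. This proves the moment bound, and lets us restrict the integrals to $s>\sqrt t$.

By the law of large numbers in \cite{RSZ}, $e^{-\alpha s}\la\phi_p\phi_{p'},X_s\ra\to W_\infty\mathbf 1_{p=p'}$ in $L^2$. Hence the total bracket converges in $L^1$ to $W_\infty\E G(f)^2$. With $\bar f=\sum|a_p\phi_p|$, the expected sum of the squares of the jumps exceeding $\eta$ in absolute value is
$$
\lesssim\int\!\!\int y^2\bar f(x)^2\,\mathbf 1_{\{y\bar f(x)>\eta e^{\alpha\sqrt t/2}\}}\,n(dy)\varphi(dx)\to0 .
$$
Now condition on $\{W_{\sqrt t}>x\}$, where $x>0$ and $\P_\mu(W_\infty>x)>0$, and divide by $W_{\sqrt t}^{1/2}$. The resulting martingales satisfy the Lindeberg condition, and their total brackets tend to $\E G(f)^2$ in probability. By the martingale central limit theorem \cite[Section VIII.3]{JS}, their terminal values converge in law to $G(f)$. The limit does not depend on $x$, and $W_t\to W_\infty$ a.s., so the assertion follows.
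\end{proof}

By linearity, the convergence holds jointly for finitely many functions.

\subsection{Comparison with the process started from $N\varphi$}

Let $F$, $q$ and $h$ be as in Theorem \ref{T1}. Choose $h_0\in(0,h)$ with $r:=1+(q-1)e^{2bh_0}>2$. Then $\|T_sF\|_r\le\|F\|_q$ for $s\ge h_0$. Put
$$
a=\frac1{2d}\Big(\frac12-\frac1r\Big),\qquad k=\lceil2/a\rceil,\qquad \delta=N^{-a},
$$
so that $N^{1/r}\delta^{-d}\le\sqrt{\delta N}$.

Let $\cG$ be a countable class with envelope $2F$, and let $\kappa\in(0,\infty]$. All constants in this subsection are independent of $\cG$ and $\kappa$. When $\la T_sF,\nu\ra<\infty$, define
$$
\Psi_s(\nu)=\Psi_s^\kappa(\nu)=\E\Big(\kappa\wedge\Big\|\sum_i\ep_iw_i\Big\|_\cG\Big),\qquad (w_i)\mbox{ Poisson with intensity }\nu Q_s .
$$
If $U,U'$ are independent and $U'$ is symmetric, then
\begin{equation}\label{sym}
\E(\kappa\wedge\|U\|_\cG)\le2\,\E(\kappa\wedge\|U+U'\|_\cG),
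\end{equation}
because $\|U\|_\cG\le\max_\pm\|U\pm U'\|_\cG$. Superposition of Poisson processes now gives
\begin{equation}\label{P1}
\Psi_s(\nu+\nu')\le\Psi_s(\nu)+\Psi_s(\nu'),\qquad \Psi_s(\nu)\le2\Psi_s(\nu+\nu'),\qquad \Psi_s(\nu)\le2e^{\alpha s}\la T_sF,\nu\ra .
\end{equation}
Moreover, for independent copies $X,X'$ under $\P_\nu$,
\begin{equation}\label{P2}
\Psi_s(2\nu)=\E\big(\kappa\wedge\|X_s-X'_s\|_\cG\big).
\end{equation}
It follows that
\begin{equation}\label{P3}
\Psi_s^\infty(\nu)\asymp\E_\nu\|X_s-e^{\alpha s}\nu T_s\|_\cG,\qquad \E_\nu\Psi_s(X_u)\lesssim\Psi_{s+u}(\nu).
\end{equation}
For the second bound, take two conditionally independent continuations of $X_u$ and compare each with an independent copy of $X_{s+u}$.

\begin{lemma}\label{step}
Let $N$ be large, $h_0\le s\le h$ and $0<u\le k\delta$. For a finite measure $\nu$ with $e(\nu):=N^{-1}\la T_{s+u}F,\nu\ra<\infty$,
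\begin{equation}\label{stepl}
\Psi_s(\nu T_u)\lesssim\E_\nu\Psi_s(X_u)+e(\nu).
\end{equation}
There are also a number $\vartheta\in[0,N^{-a/2}]$, independent of $\nu$, and a random finite measure $\nu'$, whose law depends measurably on $\nu$, such that
\begin{gather}
\E\nu'=\vartheta\,\nu T_u,\qquad \Var\la g,\nu'\ra\lesssim\la g^2,\nu T_u\ra,\label{nup}\\
\E_\nu\Psi_s(X_u)\lesssim\Psi_s(\nu T_u)+\E\Psi_s(\nu')+e(\nu).\label{stepu}
\end{gather}
The constants do not depend on $s$, $u$, $\nu$ or $g$.
\end{lemma}
\begin{proof}
Take $\theta$ and $R$ from Lemma \ref{thin}, and $Z=Z^0+Z^1$ from Lemma \ref{sample}. Put $\nu'=Z^1/\theta$ and $\vartheta=e^{\alpha u}-e^{-u\psi'(\theta)}$. Since $u\psi'(\theta)\lesssim\delta\log N$, for large $N$ we have $\vartheta\le N^{-a/2}$ and $e^{-u\psi'(\theta)}\ge1/2$. The formula for $\E\nu'$ is clear. By independence,
$$
\Var\la g,Z^1\ra\le\Var\la g,Z\ra=\theta e^{\alpha u}\la g^2,\nu T_u\ra+\theta^2\Var_\nu\la g,X_u\ra .
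$$
With \eqref{short} and $\theta\ge\lambda^*$, this proves \eqref{nup}.

For a finite configuration $z=\sum_i\delta_{z_i}$, put $\Gamma(z)=\E(\kappa\wedge\|\sum_i\ep_iw_i\|_\cG)$, where the $w_i$ are independent with laws $R(z_i,\cdot)$. Then $\Gamma$ is subadditive, and $\Gamma(z)\le2\Gamma(z+z')$ by \eqref{sym}. Let $\bar\Gamma(\rho)$ be the mean of $\Gamma$ at a Poisson process with intensity $\theta\rho$. Lemma \ref{thin} gives
\begin{equation}\label{GP}
\bar\Gamma(\rho)\le2\Psi_s(\rho),\qquad \Psi_s(\rho)\le\bar\Gamma(\rho)+2N^{-1}\la T_sF,\rho\ra .
\end{equation}
We have $\E\Gamma(Z)=\E_\nu\bar\Gamma(X_u)$. Also $\E\Gamma(Z^0)\asymp\bar\Gamma(\nu T_u)$, since $1/2\le e^{-u\psi'(\theta)}\le1$. Thus \eqref{stepl} follows from \eqref{GP} and $\Gamma(Z^0)\le2\Gamma(Z)$.

Likewise \eqref{stepu} follows from $\Gamma(Z)\le\Gamma(Z^0)+\Gamma(Z^1)$, once we know that $\Gamma(z)\le4\bar\Gamma(z/\theta)$. This is a form of Le Cam's Poissonization inequality. To prove it, split $z$ into two parts by fair coin tosses. A Poisson process with intensity $z$ contains each point of $z$ independently with probability $1-e^{-1}>1/2$. So each part can be realized as a subconfiguration of such a process, and contributes at most $2\bar\Gamma(z/\theta)$.
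\end{proof}

\begin{prop}\label{comp}
Fix $K>1$, put $N=e^{\alpha t}$, and let
$$
B_t=\big\{K^{-1}\le W_t\le K,\ \ |\la\phi_p,X_t\ra|\le N^{1-b/(2\alpha)}\mbox{ for }0<2|p|b\le\alpha\big\}.
$$
For large $t$, with constants depending on $K$,
\begin{align}
\E_\mu\big[\Psi_h^\infty(X_t);B_t\big]&\lesssim\Psi_h^\infty(N\varphi)+\sqrt{\delta N},\label{up}\\
\P_\mu(B_t)\,\Psi_h^\kappa(N\varphi)&\lesssim\E_\mu\big[\Psi_h^\kappa(X_{t+\delta});B_t\big]+\sqrt{\delta N}.\label{down}
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{mom}(ii), $\nu_0=\mathbf 1_{B_t}X_t$ is balanced, with $P=\sum_{2|p|b\le\alpha}\la\phi_p,\nu_0\ra\phi_p$. Lemma \ref{excess} with $c=1/(2K)$ gives $N\varphi/(2K)\le\nu_0T_\delta+\hat\nu$ on $B_t$. By \eqref{P1},
$$
\P_\mu(B_t)\Psi_h(N\varphi)\lesssim\E\Psi_h(\nu_0T_\delta)+N^{1/r}\delta^{-d}.
$$
Now \eqref{stepl} and the Markov property give \eqref{down}.

For \eqref{up}, let $\kappa=\infty$ and $s_j=h-j\delta$ for $0\le j\le k$. We may assume $s_k\ge(h+h_0)/2$. Given $\nu_j$, let $\nu_{j+1}$ be the measure $\nu'$ of Lemma \ref{step} for $\nu=\nu_j$, $s=s_{j+1}$ and $u=\delta$. If $\nu_j$ is balanced with polynomial $P$, then \eqref{nup} shows that $\nu_{j+1}$ is balanced with polynomial $\vartheta T_\delta P$. As $k$ is fixed, all of $\nu_0,\dots,\nu_k$ are balanced. Also $\E\nu_k\lesssim N^{1-ka/2}\varphi\le\varphi$, so $\E\Psi_{s_k}(\nu_k)\lesssim1$.

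Start $X$ from $\nu_j$, where $j<k$, and put $\zeta=X_\delta-e^{\alpha\delta}\nu_jT_\delta$. Conditioning at time $\delta$ and using \eqref{P3},
$$
\E\Psi_{s_j}(\nu_j)\lesssim\E\Psi_{s_{j+1}}(X_\delta)+\E\|\zeta T_{s_{j+1}}\|_\cG .
$$
By \eqref{short}, $\E\la\phi_p,\zeta\ra^2\lesssim\delta N$. The class $T_{h_0}\cG$ is bounded in $L^2(\varphi)$, so \eqref{HS} at time $s_{j+1}-h_0$ shows that the last term is $\lesssim\sqrt{\delta N}$. To the other term apply \eqref{stepu}, and then Lemma \ref{excess} and \eqref{P1}. This gives
$$
\E\Psi_{s_j}(\nu_j)\lesssim\Psi_{s_{j+1}}(N\varphi)+\E\Psi_{s_{j+1}}(\nu_{j+1})+\sqrt{\delta N}.
$$
Finally, $\varphi$ is invariant. Thus \eqref{stepl} with $u=(j+1)\delta$, followed by \eqref{P3}, gives $\Psi_{s_{j+1}}(N\varphi)\lesssim\Psi_h(N\varphi)+1$. Iterating over $j=0,\dots,k-1$ proves \eqref{up}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Write $\P^*=\P_\mu(\cdot\mid\cE^c)$, and put
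$$
D_t=e^{-\alpha t/2}\big(X_t-e^{\alpha h}X_{t-h}T_h\big),\qquad \Delta(\cG)=\limsup_{t\to\infty}\E^*\big(1\wedge\|D_t\|_\cG\big).
$$
We first translate Proposition \ref{comp} into bounds on $\Delta(\cG)$. By the branching property, $\sqrt NS_N$ has the law of $X_h-e^{\alpha h}N\varphi$ under $\P_{N\varphi}$. By \eqref{low}, the conditions on $\la\phi_p,X_t\ra$ in $B_t$ hold with probability tending to one. Hence \eqref{up}, \eqref{P1} and \eqref{P3} give
\begin{equation}\label{A}
\Delta(\cG)\le\P^*\big(W_\infty\notin(K^{-1},K)\big)+C_K\limsup_{N\to\infty}\E\|S_N\|_\cG .
\end{equation}
Next fix $K$ with $\liminf_t\P_\mu(B_t)>0$, and note that $\P_\mu(B_t\cap\cE)\to0$. By \eqref{P2},
$$
\Psi_h^{\sqrt N}(X_{t+\delta})\lesssim\sqrt N\,\E_\mu\big(1\wedge\|D_{t+\delta+h}\|_\cG\,\big|\,X_s,\ s\le t+\delta\big).
$$
So \eqref{down} with $\kappa=\sqrt N$ yields, for an independent copy $S_N'$ of $S_N$,
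\begin{equation}\label{B}
\limsup_{N\to\infty}\E\big(1\wedge\|S_N-S_N'\|_\cG\big)\le C\Delta(\cG).
\end{equation}
Neither $C_K$ nor $C$ depends on $\cG$.

We next compare $D_t$ with $\widehat Y_t$. Put $\Xi_{t,p}=\widehat Y_t(\phi_p)-\la\phi_p,D_t\ra$. For $2|p|b>\alpha$ this equals $e^{(\alpha-|p|b)h-\alpha t/2}\la\phi_p,X_{t-h}\ra$. Lemma \ref{mom}(ii) then gives $\E_\mu\Xi_{t,p}^2\lesssim e^{-2|p|bh}$ for $t\ge h+2$. The same bound holds for the finitely many other $p$, by Proposition \ref{fdd} and \eqref{short}. For $f\in L^q(\varphi)$, both $T_{h_0}f$ and the density of $X_{t-h}T_{h-h_0}$ lie in $L^2(\varphi)$. Parseval's identity therefore gives $\widehat Y_t(f)-\la f,D_t\ra=\sum_pa_p(f)\Xi_{t,p}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{C}
\big|\widehat Y_t(f)-\la f,D_t\ra\big|\le\Xi_t\|T_{h_0}f\|_2,\qquad \sup_{t\ge h+2}\E_\mu\Xi_t^2<\infty,
\end{equation}
where $\Xi_t^2=\sum_pe^{2|p|bh_0}\Xi_{t,p}^2$.

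\smallskip
(c)$\Rightarrow$(a). By (E2) and Lemma \ref{mom}(i), the members of $\cF$ have finite energy, $\cF$ is totally bounded for $\varrho(f,g)=\|f-g\|_{-1}$, and $\lim_{\eta\to0}\limsup_N\E\|S_N\|_{\cF_\eta}=0$. Apply \eqref{A} to $\cF_\eta$, and let first $\eta\to0$ and then $K\to\infty$. We get $\Delta(\cF_\eta)\to0$. Since $\|T_{h_0}f\|_2\lesssim\|f\|_{-1}$, \eqref{C} shows that $\widehat Y_t$ is asymptotically equicontinuous under $\P^*$. So is $Y_t$, because $W_t\to W_\infty>0$. Now (a) follows from Proposition \ref{fdd} and (E1).

\smallskip
(a)$\Rightarrow$(b) is immediate.

\smallskip
(b)$\Rightarrow$(c). Let $f\in\cF$. By \eqref{C}, $\la f,D_t\ra$ is asymptotically tight under $\P^*$, so $\Delta(\{\eta f\})\to0$ as $\eta\to0$. By \eqref{B}, the sequence $\la f,S_N-S_N'\ra$ is tight. Sums of i.i.d.\ symmetric real variables are tight after division by $\sqrt N$ only if the variance is finite \cite[Section 10.1]{LT}. Hence $\la f,X^1\ra$ is square integrable.

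By (E1), $\widehat Y_t$ is asymptotically equicontinuous for some totally bounded semimetric $\varrho$. The operator $T_{h_0}:L^q(\varphi)\to L^2(\varphi)$ is compact, because $T_s:L^q(\varphi)\to L^2(\varphi)$ is bounded for some $s<h_0$. So $\varrho$ remains totally bounded after we add $\|T_{h_0}(f-g)\|_2$ to it. Then \eqref{C} gives $\Delta(\cF_\eta)\to0$. By \eqref{B} and (E1), $S_N-S_N'$ converges to a tight limit. It is itself an empirical process, so it satisfies the criterion in (E2). By Jensen's inequality $S_N$ satisfies that criterion too, which is (c).\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{C1}]
A bracket $[l,u]$ for $f$ gives the bracket $[\la l,\cdot\ra,\la u,\cdot\ra]$ for the function $\la f,\cdot\ra$ on the space of measures. By Lemma \ref{mom}(i), $\E\la u-l,X^1\ra^2\lesssim\|u-l\|_{-1}^2$. Ossiander's theorem \cite{Os}, that a finite $L^2$ bracketing integral implies the Donsker property, gives (c).
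\end{proof}

\subsection{Proof of Theorem \ref{T2}(i)}

Let $\cF$ be $\varphi$-Donsker with envelope $F\in L^q(\varphi)$, $q>2$. Constants may now depend on $\cF$, but not on $s$. We shall replace each cluster by one point sampled from it, weighted by the mass of the cluster. The usual multiplier central limit theorem asks for more than a second moment of the weights \cite[Section 2.9]{VW}. The second bound below uses the smoothing by $T_s$ to avoid this.

\begin{lemma}\label{mult}
Let $m_1\ge m_2\ge\dots\ge0$ be summable, let $\xi_i$ be i.i.d.\ with law $\varphi$, and put $\Sigma=\sum_i\ep_im_i\delta_{\xi_i}$. For $0<s\le1$,
$$
\E\|\Sigma\|_\cF\lesssim\sum_i\frac{m_i}{\sqrt i},\qquad
\E\|\Sigma\|_{T_s\cF}\lesssim\Big(\log(2/s)\sum_im_i^2\Big)^{1/2}.
$$
\end{lemma}
\begin{proof}
By (E2) and symmetrization, $\E\|\sum_{i\le j}\ep_i\delta_{\xi_i}\|_\cF\lesssim\sqrt j$. Abel summation, as in \cite[Lemma 2.9.1]{VW}, gives the first bound. It also holds for $T_s\cF$: move each $\xi_i$ by an independent OU process for time $s$, and use Jensen's inequality.

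For the second bound let $\sum m_i^2=1$. The first $I$ terms contribute $\lesssim(1+\log I)^{1/2}$. For $i>I$ we have $m_i^2\le1/I$. In these terms we replace the signs by standard normal variables, at the cost of a constant factor. Choose $2<r<\min(q,4)$, take $e_l$ and $c_l$ from Lemma \ref{nuc}, and put
$$
\Delta_{ll'}=\sum_{i>I}m_i^2\big(e_l(\xi_i)e_{l'}(\xi_i)-\la e_le_{l'},\varphi\ra\big),\qquad d_l=\sum_{l'}|\Delta_{ll'}| .
$$
The von Bahr-Esseen inequality \cite{BE} states that $\E|\sum U_i|^{r/2}\le2\sum\E|U_i|^{r/2}$ for independent centered $U_i$. It gives $\E|\Delta_{ll'}|\lesssim I^{2/r-1}\|e_l\|_r\|e_{l'}\|_r$. Hence
$$
\E\sum_l\sqrt{d_l}\lesssim I^{1/r-1/2}s^{-d-1}.
$$
For $f,g\in\cF\cup(-\cF)$, the inequality $2|xy|\le x^2+y^2$ gives
$$
\sum_{i>I}m_i^2\big(T_s(f-g)(\xi_i)\big)^2\le\|f-g\|_2^2+\sum_ld_l\big(c_l(f)-c_l(g)\big)^2 .
$$
The right side is the increment variance of $\mathcal W(f)+\sum_l\sqrt{d_l}\,c_l(f)\mathcal N_l$, where $\mathcal W$ is the isonormal process on $L^2(\varphi)$ and the $\mathcal N_l$ are independent standard normal variables. Apply the Sudakov-Fernique inequality conditionally on $(\xi_i)$. The terms $i>I$ then contribute $\lesssim\E\sup_\cF|\mathcal W|+I^{1/r-1/2}s^{-d-1}$. The first summand is finite, since $\cF$ is $\varphi$-Donsker and has bounded means. Take $I=\lceil s^{-C}\rceil$ with $C=(d+1)/(1/2-1/r)$.
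\end{proof}

We verify (c) with $h=1$. Given a cluster $w$, sample a point $\xi$ from $w/\|w\|$. By \eqref{palm}, if the clusters have intensity $\nu Q_s$, the pairs $(\|w\|,\xi)$ form a Poisson process with the product intensity $\Lambda_s(dm)\,\nu T_s(dx)$. Here $\Lambda_s$ is the L\'evy measure of $\|X_s\|$ for unit initial mass. For $s\le1$ it satisfies $\int m\Lambda_s(dm)\lesssim1$ and, by \eqref{short}, $\int m^2\Lambda_s(dm)\lesssim s$. By Jensen's inequality, replacing each $w$ by $\|w\|\delta_\xi$ can only increase $\Psi_s^\infty(\nu)$.

Work under $\P_{N\varphi}$. By \eqref{short}, $X_u$ is balanced with $P=e^{\alpha u}N$, uniformly in $u\le1$. For $\cG=\cF$ or $\cG=T_s\cF$, Lemma \ref{excess} therefore gives
\begin{equation}\label{points}
\E\Psi_s^\infty(X_u)\lesssim\E\Big\|\sum_i\ep_im_i\delta_{\xi_i}\Big\|_\cG+N^{1/q}s^{-d}.
\end{equation}
Here $(m_i)$ is a Poisson process with intensity $CN\Lambda_s$, listed in decreasing order, and $(\xi_i)$ is an independent i.i.d.\ sample from $\varphi$. Note that $\E\sum m_i\lesssim N$ and $\E\sum m_i^2\lesssim Ns$.

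Put $M_s=N^{-1/2}e^{\alpha s}X_{1-s}T_s$, so that $S_N$ has the law of $M_0-M_1$. Conditioning at time $1-2s$, and using \eqref{P3}, \eqref{points} and Lemma \ref{mult},
\begin{equation}\label{dy1}
\E\|M_s-M_{2s}\|_\cF\lesssim\sqrt{s\log(2/s)}+N^{1/q-1/2}s^{-d},\qquad s\le1/2 .
\end{equation}
Since $\sum m_i/\sqrt i\le((1+2\log N)\sum m_i^2)^{1/2}+N^{-1}\sum m_i$, conditioning at time $1-s$ gives in the same way
\begin{equation}\label{dy2}
\E\|M_0-M_s\|_\cF\lesssim\sqrt{s(1+\log N)}+N^{1/q-1/2}s^{-d}.
\end{equation}
Use \eqref{dy2} at a dyadic $s\asymp N^{-(1/2-1/q)/(2d)}$, and sum \eqref{dy1} over the larger dyadic scales. For each fixed $s=2^{-j}$ we obtain
$$
\limsup_N\E\|M_0-M_s\|_\cF\lesssim\sqrt{s\log(2/s)} .
$$
Define $\cF_\eta$ using the $L^2(\varphi)$ distance, for which $\cF$ is totally bounded. By \eqref{HS} and \eqref{short}, $\E\|M_s-M_1\|_{\cF_\eta}\lesssim\eta s^{-d/2}$. Letting $N\to\infty$, then $\eta\to0$, then $s\to0$, we see that $S_N$ is asymptotically equicontinuous. Its marginals converge by Lemma \ref{mom}(i), so (c) holds.\hfill$\Box$

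\subsection{Proof of Theorem \ref{T2}(ii)}

\emph{The class.} Consider balls of radius $\sigma/(5\sqrt{bi})$ centered on the sphere $|x|=\sigma\sqrt{i/b}$. Balls with different integers $i$ are disjoint, and the $i$-th sphere carries $\gtrsim i^{d-1}\ge i^8$ disjoint ones. So for $i\ge i_0$, with $i_0\ge3$ large, we can choose disjoint such balls $B_{ijk}$, $1\le j\le i^2$, $1\le k\le i^5$. Put
$$
B_{ij}=\bigcup_kB_{ijk},\qquad P_i=\varphi(B_{ij})\asymp i^{5-d/2}e^{-i},\qquad \omega_i=(\log i)^{-1/2}.
$$
Let $\cF$ consist of the finite sums $\sum\pm\,\omega_ii^{-2}P_i^{-1/2}\mathbf 1_{B_{ijk}}$ in which each pair $(i,j)$ occurs at most once. This class is countable and has an envelope with $\|F\|_2^2=\sum_i\omega_i^2i^{-2}<\infty$. Moreover,
\begin{equation}\label{norm}
\|\zeta\|_\cF=\sum_i\omega_i\,i^{-2}\sum_{j\le i^2}P_i^{-1/2}\max_k|\zeta(B_{ijk})| .
\end{equation}

Let $\zeta_N$ be the empirical process of $\varphi$. For a set $B$ we have $\E|\zeta_N(B)|\le2\sqrt N\varphi(B)$ and $\E\zeta_N(B)^4\le3\varphi(B)^2+\varphi(B)/N$. Summing each bound over $k$,
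$$
P_i^{-1/2}\,\E\max_k|\zeta_N(B_{ijk})|\lesssim i^{-5/4}+\min\big\{(NP_i)^{1/2},(NP_i)^{-1/4}\big\}.
$$
The sum of the right side over $i$ is bounded uniformly in $N$. Hence the terms $i\ge I$ of \eqref{norm} have total expectation $\lesssim\omega_I\to0$, uniformly in $N$. The other terms involve finitely many sets, so $\cF$ is $\varphi$-Donsker.

\emph{The branching mechanism.} The sequence $\omega_i/\sqrt i$ is not square summable. So for each $l\ge1$ there are a finite set $I_l$ and numbers $c_{li}>0$, $i\in I_l$, with
$$
\sum_ic_{li}^2\le2^{-l},\qquad \sum_ic_{li}\,\omega_i/\sqrt i\ge l .
$$
Choose an integer $N_l\ge l$ so large that the numbers $u_{li}=i/(N_lP_i)$ satisfy $\sum_{i\in I_l}u_{li}\le2^{-l}$. Put
$$
y_{li}=c_{li}u_{li}^{-1/2},\qquad n=\sum_l\sum_{i\in I_l}u_{li}\delta_{y_{li}},\qquad \beta=1,
$$
and take any $\alpha>0$. Then \eqref{ass} holds.

\emph{Failure of (c).} Take $h=1$. Fix $l$, $i\in I_l$ and $j\le i^2$, and work under $\P_{N\varphi}$ with $N=N_l$. The constants below do not depend on $l,i,j$. Let $J$ count the jumps $y_{li}\delta_x$ of $X$ with $x\in B_{ij}$ during $(1-1/i,1)$. Its compensator is
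$$
\hat J=n(\{y_{li}\})\int_{1-1/i}^1X_s(B_{ij})\,ds,\qquad\mbox{so}\qquad \E J=\E\hat J\ge1 .
$$
Since $NP_i\ge1$, \eqref{short} gives $\E X_s(B_{ij})^2\lesssim(NP_i)^2$. Thus $\E J^2\le2\E\hat J+2\E\hat J^2\lesssim(\E J)^2$, and so $\P(J\ge1)\gtrsim1$.

For $x\in B_{ijk}$ and $0<u\le1/i$ we have $T_u\mathbf 1_{B_{ijk}}(x)\gtrsim1$. Indeed, the drift displaces $x$ by $O(u\sqrt i)=O(\sqrt u)$, and $B_{ijk}$ contains a ball of radius $\asymp\sqrt u$ within distance $O(\sqrt u)$ of $x$. Consider the vector-valued martingale
$$
\Big(e^{\alpha(1-s)}\la T_{1-s}\mathbf 1_{B_{ijk}},X_s\ra-e^\alpha N\varphi(B_{ijk})\Big)_{k\le i^5},\qquad 0\le s\le1 .
$$
On $\{J\ge1\}$ one of its coordinates has a jump of size $\gtrsim y_{li}$. Doob's maximal inequality for its maximum norm therefore gives
$$
\E\max_k\big|X_1(B_{ijk})-e^\alpha N\varphi(B_{ijk})\big|\gtrsim y_{li}=c_{li}\sqrt{NP_i/i}.
$$
By \eqref{norm}, $\E\|S_{N_l}\|_\cF\gtrsim\sum_ic_{li}\omega_i/\sqrt i\ge l$. So (c) fails by (E2), and Theorem \ref{T1} shows that $\cF$ is not $X$-Donsker.\hfill$\Box$

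\subsection{Proof of Theorem \ref{T3}}

We treat $\mathcal L$ together with the case $s=1$. Its envelope is $|x|$.

Suppose $s>d/2-1$. Choose $s'\ge0$ with $d/2-1<s'<s$, or $s'=0$ if $s=0$. The embedding of $C^s$ in the Sobolev space $H^{s'}$ on the torus (Parseval's identity if $s=0$) shows that the coefficients in \eqref{four} satisfy
$$
\sum_k(1+|k|)^{2s'}|c_{z,k}(f)|^2\lesssim(1+|z|)^2,
$$
uniformly over the class. One integration by parts in \eqref{dual} gives $\|g_{z,k}\|_{-1}\lesssim e^{-c|z|^2}(1+|k|)^{-1}$ for some $c>0$. Let $f^M$ be the part of \eqref{four} with $|z|,|k|\le M$. By the Cauchy-Schwarz inequality and Lemma \ref{mom}(i),
$$
\sup_N\E\sup_f|\la f-f^M,S_N\ra|\lesssim\sum_z(1+|z|)e^{-c|z|^2}\Big(\sum_{k:\ |z|\vee|k|>M}(1+|k|)^{-2s'-2}\Big)^{1/2}.
$$
This tends to $0$ as $M\to\infty$, because $2s'+2>d$. For fixed $M$, the process $f\mapsto\la f^M,S_N\ra$ converges by the finite-dimensional central limit theorem. Hence (c) holds.

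Now suppose $s\le d/2-1$. Take a nonzero $g_0\in C_c^\infty((0,1)^d)$. For an integer $M$ and $j\in\{0,\dots,M-1\}^d$, put $v_j(x)=(\partial_1g_0)(Mx-j)$. For a small $c>0$ independent of $M$, all the functions $f=cM^{-s}\sum_j\pm v_j$ belong to the class. Integration by parts in \eqref{dual} gives $\|f\|_{-1}\lesssim M^{-s-1}$. Testing against $v_j$ itself gives $\|v_j\|_{-1}\gtrsim M^{-d/2-1}$. Since $\E G(f)^2\asymp\|f\|_{-1}^2$, maximizing over the signs yields
$$
\E\max G(f)=cM^{-s}\sum_j\E|G(v_j)|\gtrsim M^{d/2-1-s}\ge1 .
$$
On the other hand, a tight Gaussian process has an integrable supremum, and its paths are uniformly continuous for its standard deviation semimetric \cite[Example 1.5.10]{VW}. As $0$ belongs to the class, tightness of $G$ would force the left side to tend to $0$ as $M\to\infty$. So the class is not $X$-Donsker.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{C2}]
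When $\alpha<2b$, we have
$$
\|X_t\|^{1/2}\big\la f,X_t/\|X_t\|-\varphi\big\ra=Y_t(f)-\la f,\varphi\ra Y_t(1).
$$
Condition (c) is unaffected by adding the function $1$ to $\cF$, so the continuous mapping theorem gives the limit. The indicators of lower orthants form a bounded $\varphi$-Donsker class, to which Theorem \ref{T2}(i) applies. The other two distances correspond to $\mathcal L$ and $\mathcal B^0$.
\end{proof}

\end{document}
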